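\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\BR}{\operatorname{BR}}

\title{When Does Complexity Aversion Eliminate\\ Misspecification Cycles?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fudenberg and Mudekereza (2026) give sufficient conditions for complexity aversion to remove the equilibria in which an agent who fears misspecification alternates between a safe and a risky action. We give conditions on primitives that are also necessary, up to a boundary case, and we prove convergence of the actions themselves. With two actions and any level of complexity aversion, the sign of one number generically decides whether the agent almost surely abandons the risky action in finite time. With a constant-payoff safe arm, we obtain explicit thresholds for any number of risky arms. Finally, uniqueness of a uniformly strict safe equilibrium among generalized equilibria guarantees convergence if and only if there are at most three actions or at most two models.
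\end{abstract}

\section{Introduction}

A decision maker who distrusts her models more when they fit badly may never stop changing her mind. A risky action exposes the flaws of her models and drives her to a safe one. The safe action produces unsurprising data, her confidence returns, and she takes the risk again. \citet{lanzani25} identified these cycles. \citet{fm26}, henceforth FM, ask whether they survive when the agent's worst-case beliefs also bear a cost for complexity, measured by Shannon entropy and weighted by a parameter $\bar\mu$.

FM's Theorem 1 concerns two actions. It assumes that the concern for misspecification lies in a fixed interval $[\underline\lambda,\bar\lambda]\subset(0,\infty)$ in every equilibrium that uses the risky action, and that there is a uniform gap between the entropies of the two worst-case beliefs. It concludes that if $\bar\mu$ is above some threshold and below $1/\bar\lambda^2$, then all equilibria, and hence all limit frequencies, are safe. Both hypotheses restrict endogenous objects. The range of $\bar\mu$ can be empty, as FM point out. And the theorem does not show that a limit frequency exists, or that the agent stops switching.

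We determine when she does stop. Theorem \ref{thm:two} treats two actions and every $\bar\mu\ge0$, with neither of FM's hypotheses. It defines a number $\Theta$ from the primitives. If $\Theta<0$, the risky action is used finitely often, and the number of uses has an exponential tail. If $\Theta>0$, then for almost every data-generating process it can keep a positive frequency forever. When the safe action is uninformative, Proposition \ref{prop:ties} also covers the exceptional processes that have full support.

We next specialize to the safe arm of FM's running example. Theorem \ref{thm:threshold} gives the exact threshold for $\bar\mu$, with any number of independent risky arms. The threshold can lie beyond FM's admissible range, and some cycles survive every level of complexity aversion. Both things happen with FM's own numerical payoffs and models. At the threshold itself, all equilibria can be safe while the agent switches forever. Theorem \ref{thm:many} allows any set of models for the risky arms, and finds the level of $\bar\mu$ that ends safe--risky switching whatever the true distributions of those arms.

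Last, we ask how far the method of eliminating equilibria can be taken. Suppose the safe action is a uniformly strict equilibrium and there is no other. Theorem \ref{thm:plane} shows that this guarantees convergence exactly when there are two actions or one model. If we also exclude generalized equilibria, in which different actions may be justified by different beliefs, convergence is guaranteed exactly when there are at most three actions or at most two models. In our counterexamples the agent never tries the safe action, however large $\bar\mu$ is.

\subsection{Related Work}

\paragraph{Concern for misspecification.}
The static criterion combines the multiplier preferences of \citet{hansen01} with the averaging over structured models in \citet{miss25}. The updating rule and the equilibrium concept are due to \citet{lanzani25}. The entropy term and the formulas for the worst-case value are due to FM. Our contribution is the analysis of the resulting process.

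\paragraph{Misspecified Bayesian learning.}
\citet{ep16} define Berk--Nash equilibrium, and \citet{fls21} study its uniformly strict refinement. \citet{epy21} show that beliefs track action frequencies, and they introduce the equilibrium notion that we call generalized. Our Lemma \ref{lem:track} is a finite, quantitative version of their tracking result. \citet{lo24} prove that frequencies converge with two actions and generic models. Theorem \ref{thm:two}(i) uses the same one-dimensional logic, and our regularity condition adapts theirs. Both papers give examples in which frequencies do not converge, and \citet{nyarko91} gives one in which actions do not. The agents in this literature have no concern for misspecification.

\paragraph{Planar dynamics and cycles.}
The positive part of Theorem \ref{thm:plane} uses the index argument of Poincar\'e--Bendixson theory; see \citet{filippov88} for discontinuous systems. We apply it directly to the sample path. Our four-action example embeds a cycle of the type found by \citet{shapley64} for fictitious play and studied by \citet{gh95}.

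\section{Static Environment}\label{sec:static}

\subsection{Primitives and running example}

The sets $A$ of actions and $Y$ of outcomes are finite, each with at least two elements, and payoffs are $u(a,y)$. The agent considers a finite set $Q$ of models $q=(q_a)_{a\in A}\in\Delta(Y)^A$, with $q_a(y)>0$ for all $a$ and $y$. We write $R$ for relative entropy and $H$ for Shannon entropy. One action $s$ is called safe and the others risky. These are only labels, except where we invoke the following assumption.

\begin{assumption}[Safe arm]\label{ass:safe}
$u(s,y)=\bar u$ for all $y$, and $q_s$ is uniform on $Y$ for all $q\in Q$.
\end{assumption}

\begin{example}[FM's running example]\label{ex:run}
Let $A=\{r,s\}$ and $Y=\{g,b\}$, with $u(r,g)=1$ and $u(r,b)=0$. Assumption \ref{ass:safe} holds with $\bar u=7/12$. There are two models, with $q^H_r(g)=7/10$ and $q^L_r(g)=3/10$.
\end{example}

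\subsection{The criterion}

Fix complexity aversion $\bar\mu\ge0$. At concern $\lambda>0$, the value of $a$ under $q$ is
\begin{equation}\label{eq:v}
v_\lambda(a;q):=\min_{p\in\Delta(Y)}\Big\{\E_p[u(a,y)]+\frac1\lambda R(p\Vert q_a)+\bar\mu\lambda H(p)\Big\},
\end{equation}
and $v_0(a;q):=\E_{q_a}[u(a,y)]$. Let $\BR(\lambda,\pi)$ be the set of actions that maximize $\sum_q\pi(q)v_\lambda(a;q)$. The \emph{gap} between $a$ and $s$ is
\[
\Delta_{a,q}(\lambda):=v_\lambda(a;q)-v_\lambda(s;q).
\]
The next lemma writes FM's Lemma 1 and Theorem 2.2 as one formula.

\begin{lemma}\label{lem:norm}
Let $\beta=1/(1-\bar\mu\lambda^2)$ if $\bar\mu\lambda^2<1$, and $\beta=\infty$ otherwise. For $\lambda>0$,
\[
v_\lambda(a;q)=-\frac1\lambda\log\big\Vert q_a(\cdot)e^{-\lambda u(a,\cdot)}\big\Vert_\beta .
\]
The map $\lambda\mapsto v_\lambda(a;q)$ is continuous on $[0,\infty)$.
\end{lemma}

\subsection{Comparing a risky arm with the safe arm}

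Under Assumption \ref{ass:safe}, define
\[
W_{a,q}(\lambda,y):=|Y|\,q_a(y)\,e^{\lambda(\bar u-u(a,y))},\qquad
J_{a,q}:=\{\lambda>0:\max_yW_{a,q}(\lambda,y)\le1\}.
\]
The set $J_{a,q}$ is a possibly empty interval, and it does not depend on $\bar\mu$. For positive $\lambda\notin J_{a,q}$, let $\beta^*$ be the smallest $\beta\ge1$ with $\sum_yW_{a,q}(\lambda,y)^\beta\ge|Y|$, and put
\[
m_{a,q}(\lambda):=\frac{1-1/\beta^*}{\lambda^2}<\frac1{\lambda^2}.
\]

\begin{lemma}\label{lem:safe}
Suppose Assumption \ref{ass:safe} holds, and fix a risky arm $a$ and a model $q$.
\begin{enumerate}
\item[(i)] If $\lambda\in J_{a,q}$, then $\Delta_{a,q}(\lambda)\ge0$ for every $\bar\mu$, strictly if $\max_yW_{a,q}(\lambda,y)<1$. For positive $\lambda\notin J_{a,q}$, the gap is positive if $\bar\mu<m_{a,q}(\lambda)$ and negative if $\bar\mu>m_{a,q}(\lambda)$.
\item[(ii)] The gap is nonincreasing in $\lambda$ on $\{\lambda\ge0:\bar\mu\lambda^2\le1\}$.
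\item[(iii)] If $0<\ell\le\lambda$, neither point is in $J_{a,q}$, and $\bar\mu>m_{a,q}(\ell)$, then $\Delta_{a,q}(\lambda)<0$.
\end{enumerate}
\end{lemma}

Thus $J_{a,q}$ is the set of positive concerns at which complexity aversion cannot make the safe arm strictly better. Elsewhere, $m_{a,q}$ is the amount that is needed.

\section{Dynamic Environment and Long-Run Behavior}\label{sec:dynamic}

\subsection{Learning and equilibrium}

Action $a$ generates an outcome drawn from $p^\star_a$. We call $p^\star$ the data-generating process (DGP). The agent updates a full-support prior $\pi_0$ on $Q$ by Bayes rule. After the history $h_t=(a_1,y_1,\dots,a_t,y_t)$ her concern is
\[
\lambda_t:=\frac1{ct}\log\frac{\max_{p\in\Delta(Y)^A}\prod_{i\le t}p_{a_i}(y_i)}{\max_{q\in Q}\prod_{i\le t}q_{a_i}(y_i)},
\]
where $c>0$ is fixed and $\lambda_0:=0$. A policy is \emph{optimal} if $a_{t+1}\in\BR(\lambda_t,\pi_t)$ at every history. Let $N_t(a)$ count the uses of $a$ up to date $t$. Let $\alpha_t:=N_t/t$, and let $x_t:=1-\alpha_t(s)$ be the frequency of risky actions.

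For $\alpha\in\Delta(A)$, put
\[
D(q;\alpha):=\sum_a\alpha(a)R(p^\star_a\Vert q_a),\quad
Q(\alpha):=\arg\min_{q\in Q}D(q;\alpha),\quad
\tau(\alpha):=\frac1c\min_{q\in Q}D(q;\alpha).
\]
Write $\lambda_a:=\tau(\delta_a)$ for the concern that action $a$ generates on its own, and let
\[
B(\alpha):=\bigcup_{\eta\in\Delta(Q(\alpha))}\BR(\tau(\alpha),\eta).
\]
By Lemma \ref{lem:norm}, $B$ has a closed graph. Hence $B(\alpha')\subset B(\alpha)$ for all $\alpha'$ near $\alpha$.

\begin{definition}
A mixed action $\alpha$ is an \emph{equilibrium} if its support lies in $\BR(\tau(\alpha),\eta)$ for some $\eta\in\Delta(Q(\alpha))$. It is a \emph{generalized equilibrium} if its support lies in $B(\alpha)$. The action $s$ is \emph{uniformly strict} if $B(\delta_s)=\{s\}$.
\end{definition}

Equilibria are the action components of FM's mixed $c$-robust equilibria. The two notions agree when $|Q|=1$. They also agree when $|A|=2$: between a belief that justifies one action and a belief that justifies the other lies a belief that justifies both.

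\begin{definition}
The agent \emph{settles on $s$} if, for every prior and optimal policy, and after every finite history, she almost surely takes only finitely many risky actions.
\end{definition}

Like the equilibrium set, this property does not depend on initial conditions. In particular, it does not credit complexity aversion when a pessimistic prior keeps the agent from ever trying a risky action. Almost-sure statements below hold for all priors, optimal policies and initial histories, unless we say otherwise. A random variable $N$ has an \emph{exponential tail} if $\Prob(N>n)\le Ce^{-n/C}$ for some $C$ and all $n$.

\subsection{An exact condition with two actions}

Let $A=\{r,s\}$, and identify $\alpha$ with $x=\alpha(r)$. Remove from $Q$ each model $q$ for which some $q'\in Q$ has $q'_s=q_s$ and $R(p^\star_r\Vert q'_r)<R(p^\star_r\Vert q_r)$, and call the remaining set $Q^\circ$. The removed models are refuted whenever $r$ is used infinitely often, even with vanishing frequency. Define
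\[
\Theta:=\max\big\{\Delta_{r,q}(\tau(x)):x\in[0,1],\ q\in Q(x)\cap Q^\circ\big\}.
\]
Call $p^\star$ \emph{regular} if
\begin{enumerate}
\item[(R1)] $q_a\ne q'_a$ implies $R(p^\star_a\Vert q_a)\ne R(p^\star_a\Vert q'_a)$, for all $a\in A$ and $q,q'\in Q$;
\item[(R2)] $|Q(x)|\le2$ for all $x\in(0,1)$.
\end{enumerate}

\begin{theorem}[Elimination of cycles with two actions]\label{thm:two}
Let $A=\{r,s\}$ and $\bar\mu\ge0$.
\begin{enumerate}
\item[(i)] Almost surely, every limit point of $x_t$ is an equilibrium. All equilibria are safe if and only if $\Delta_{r,q}(\tau(x))<0$ for all $x\in(0,1]$ and $q\in Q(x)$. In that case $x_t\to0$ almost surely.
\item[(ii)] If $\Theta<0$, the agent settles on $s$, and the number of risky actions has an exponential tail.
\item[(iii)] If $\Theta>0$ and $p^\star$ is regular, she does not settle on $s$. For each $\varepsilon>0$ there are a prior and a history after which, under every optimal policy, $\liminf x_t>0$ with probability at least $1-\varepsilon$.
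\end{enumerate}
For every $Q$, Lebesgue-almost every $p^\star$ is regular.
\end{theorem}

Part (i) replaces the hypotheses of FM's Theorem 1 by a condition equivalent to its first conclusion, and strengthens its second conclusion to convergence. Parts (ii) and (iii) decide whether the risky action is actually abandoned.

When the safe action is uninformative, regularity can be dispensed with. If several models fit equally well, the least favorable one matters.

\begin{proposition}\label{prop:ties}
Let $A=\{r,s\}$. Suppose all models share $q_s$ and $p^\star_r$ has full support. Put
\[
\underline\Theta:=\max_{x\in[0,1]}\min_{q\in Q(1)}\Delta_{r,q}(\tau(x)).
\]
The agent settles on $s$ if $\underline\Theta<0$, and does not if $\underline\Theta>0$.
\end{proposition}

In Example \ref{ex:run} with $p^\star_r(g)=1/2$, the two models tie and $\underline\Theta<0$ already at $\bar\mu=0$. The agent settles on $s$, although $\Theta>0$ when $\lambda_s$ is small. So regularity cannot be dropped from Theorem \ref{thm:two}(iii).

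\subsection{The threshold for complexity aversion}

Say that the arms are \emph{independent} if $Q=\prod_aQ_a$; the prior need not be a product. Under Assumption \ref{ass:safe}, this is automatic when there is one risky arm. Let $I_a$ be the closed interval with endpoints $\lambda_s$ and $\lambda_a$.

\begin{theorem}[Exact threshold]\label{thm:threshold}
Suppose Assumption \ref{ass:safe} holds, the arms are independent, and $R(p^\star_a\Vert\cdot)$ has a unique minimizer $q^*_a$ on each $Q_a$. Suppose that for every risky arm $a$, the interval $I_a$ contains neither $0$ nor a point of $J_{a,q^*}$. Let
\[
\bar\mu^*:=\max_{a\ne s}m_{a,q^*}(\min I_a).
\]
\begin{enumerate}
\item[(i)] If $\bar\mu>\bar\mu^*$, the agent settles on $s$.
\item[(ii)] If $\bar\mu<\bar\mu^*$, she does not, provided that there is one risky arm or that $\lambda_s\le\lambda_a$ for all $a$.
\item[(iii)] Let $A=\{r,s\}$ and $\lambda_s<\lambda_r$, and let $p^\star_s$ have full support. If $\bar\mu=\bar\mu^*>0$, then all equilibria are safe and $x_t\to0$ almost surely, but the agent does not settle on $s$.
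\end{enumerate}
\end{theorem}

The inequality $\lambda_s\le\lambda_a$ says that the models fit the safe arm best, which is the situation behind Lanzani's cycles. In that case the failures in (ii) and (iii) occur from the empty history, with probability tending to one as the prior concentrates on $q^*$. In (iii), both conclusions of FM's Theorem 1 hold, yet sampling noise in $\lambda_t$ keeps the agent switching.

The hypothesis on $I_a$ marks a real limit of complexity aversion.

\begin{corollary}\label{cor:never}
Let $A=\{r,s\}$, let Assumption \ref{ass:safe} hold, and let $Q(1)=\{q^*\}$. Suppose either that $\max_yW_{r,q^*}(\lambda,y)<1$ for some positive $\lambda\in I_r$, or that $0\in I_r$ and $\E_{q^*_r}[u(r,y)]>\bar u$. Then there is no $\bar\mu\ge0$ at which the agent settles on $s$.
\end{corollary}

\begin{example}
In Example \ref{ex:run}, let $p^\star_r(g)>1/2$ and $\lambda_r=2$. Then $q^*=q^H$ and
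\[
J_{r,q^*}=\Big[\tfrac{12}5\log\tfrac75,\ \tfrac{12}7\log\tfrac53\Big]\approx[0.808,\,0.876].
\]
At $\bar\mu=0$ the gap changes sign at $\lambda^0\approx1.008$, so there is a mixed equilibrium whenever $\lambda_s<\lambda^0$. If $\lambda_s=0.85$, no level of complexity aversion makes the agent settle on $s$. If $\lambda_s=0.9$, she settles on $s$ if and only if $\bar\mu>\bar\mu^*\approx1.205$. FM's theorem reaches neither conclusion: it requires $\bar\lambda\ge\lambda^0$, so it only concerns values $\bar\mu<1$.
\end{example}

\subsection{Many arms with an arbitrary set of models}

We now drop independence. Fix the concern $\ell>0$ generated by the safe arm, and let everything else about the DGP vary. Define
\[
\Theta_\ell:=\max_{a\ne s,\ q\in Q}\ \sup_{\lambda\ge\ell}\Delta_{a,q}(\lambda).
\]

\begin{theorem}[Elimination of safe--risky switching]\label{thm:many}
Suppose Assumption \ref{ass:safe} holds, each risky arm has an outcome that pays less than $\bar u$, and $\bar\mu\ell^2\le1$.
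\begin{enumerate}
\item[(i)] If $\Theta_\ell<0$, then for every $(c,p^\star)$ with $\lambda_s=\ell$, the agent almost surely switches between $s$ and the risky arms only finitely often.
\item[(ii)] If $\Theta_\ell>0$, there is a pair $(c,p^\star)$ with $\lambda_s=\ell$ such that, for some prior and history, $0<\liminf x_t\le\limsup x_t<1$ with positive probability.
\end{enumerate}
If no $J_{a,q}$ meets $[\ell,\infty)$, then (i) applies when $\bar\mu$ is above $\max_{a\ne s,\,q}m_{a,q}(\ell)$, and (ii) applies when it is below.
\end{theorem}

This threshold is always less than $1/\ell^2$, so the range above it is never empty. Part (i) allows the agent to end up using only risky arms. The next result shows that she may do so even when no equilibrium involves them.

\subsection{When eliminating equilibria is enough}

\begin{theorem}[From uniqueness to convergence]\label{thm:plane}
Let $d:=\min\{|A|-1,|Q|\}$.
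\begin{enumerate}
\item[(i)] Let $s$ be uniformly strict. Suppose that $d=1$ and $\delta_s$ is the only equilibrium, or that $d\le2$ and $\delta_s$ is the only generalized equilibrium. Then the agent settles on $s$, and the date of her last risky action has an exponential tail.
\item[(ii)] Neither bound on $d$ can be raised. For each $\varepsilon>0$ there is an environment satisfying Assumption \ref{ass:safe}, with $|A|=3$ and $|Q|=2$, in which the following holds for all $\bar\mu\ge0$ and all $p^\star$ in a nonempty open set. The action $s$ is uniformly strict and $\delta_s$ is the only equilibrium, but with probability at least $1-\varepsilon$ the agent, starting from the empty history, never plays $s$. With $|A|=4$ and $|Q|=3$, there is such an environment in which $\delta_s$ is the only generalized equilibrium.
\end{enumerate}
\end{theorem}

The proof also gives counterexamples for all larger $|A|$ and $|Q|$. When $d\le2$, the relevant state moves in a plane, where a cycle would have to surround another generalized equilibrium. In the four-action example, the agent rotates among three risky arms in ever longer spells. An even mixture of these arms would make all her models fit badly and send her to safety. Along the rotation, however, one model always fits fairly well.

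In the three-action example, the safe arm is optimal at intermediate beliefs, but the posterior jumps over them. For one DGP the frequencies converge, and their limit is not an equilibrium. So FM's Proposition 2, which says that limit frequencies are equilibria, needs the generalized notion when $|A|\ge3$. Its use in their two-action theorem is unaffected.

\section{Conclusion}

Whether complexity aversion stabilizes behavior can be read from the payoffs and the misfit of the models, without assumptions on worst-case beliefs. Theorems \ref{thm:two} and \ref{thm:plane}(i) and Proposition \ref{prop:ties} use only the continuity of $v_\lambda$, so they hold for any continuous complexity index.

Some cases remain. We resolve the boundary $\Theta=0$ only in the setting of Theorem \ref{thm:threshold}(iii). For a fixed DGP and many arms that are not independent, our conditions are sufficient but need not be necessary. Like FM, we consider only myopic agents.

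\appendix

\section{Appendix: Proofs from Section \ref{sec:static}}

\subsection{Proof of Lemma \ref{lem:norm}}

Let $w(y)=q_a(y)e^{-\lambda u(a,y)}$. Multiplied by $\lambda$, the objective in \eqref{eq:v} is
\[
-\sum_yp(y)\log w(y)-(1-\bar\mu\lambda^2)H(p).
\]
If $\beta<\infty$, this equals $\beta^{-1}R(p\Vert\hat p)-\log\Vert w\Vert_\beta$, where $\hat p\propto w^\beta$. If $\beta=\infty$, it is at least $-\log\max_yw(y)$, and a point mass attains this value. Continuity at $\lambda>0$ follows from the maximum theorem. Continuity at $0$ follows from
\[
-\lambda^{-1}\log\E_{q_a}[e^{-\lambda u(a,y)}]\le v_\lambda(a;q)\le\E_{q_a}[u(a,y)]+\bar\mu\lambda H(q_a).
\]
This proves the lemma. \qed

\medskip
Since $\Vert w\Vert_\infty\le\Vert w\Vert_\beta\le|Y|\Vert w\Vert_\infty$, we also have, for every $\bar\mu$,
\begin{equation}\label{eq:minform}
\Big|v_\lambda(a;q)-\min_y\big\{u(a,y)-\lambda^{-1}\log q_a(y)\big\}\Big|\le\lambda^{-1}\log|Y|.
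\end{equation}

\subsection{Proof of Lemma \ref{lem:safe}}

By Lemma \ref{lem:norm}, $\Delta_{a,q}(\lambda)=-\lambda^{-1}\log M_\beta$, where $M_\beta$ is the power mean of order $\beta$ of $W=W_{a,q}(\lambda,\cdot)$. This mean is continuous in $\beta$ and tends to $M_\infty=\max W$. It is strictly increasing unless $W$ is constant. This gives (i).

For $\lambda>0$ with $\bar\mu\lambda^2<1$, we have $v_\lambda(s;q)=\bar u+\bar\mu\lambda\log|Y|$. The envelope theorem gives
\begin{equation}\label{eq:deriv}
\Delta'_{a,q}(\lambda)=-\lambda^{-2}R(\hat p\Vert q_a)-\bar\mu\big(\log|Y|-H(\hat p)\big)\le0,\qquad\hat p\propto W^\beta .
\end{equation}
With continuity, this gives (ii). For (iii), if $\bar\mu\lambda^2\le1$, then $\Delta_{a,q}(\lambda)\le\Delta_{a,q}(\ell)<0$. Otherwise $\bar\mu>1/\lambda^2>m_{a,q}(\lambda)$, and (i) applies. \qed

\section{Appendix: Proofs from Section \ref{sec:dynamic}}

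\subsection{Preliminary lemmas}

We generate outcomes from independent sequences $(y^a_n)_{n\ge1}$, each i.i.d.\ with law $p^\star_a$. The $n$th use of $a$ yields $y^a_n$. Starting after a given history amounts to fixing finitely many initial terms. Let $\hat p_{a,n}$ be the empirical distribution of the first $n$ terms, and put $\hat D_t(q):=\sum_a\alpha_t(a)R(\hat p_{a,N_t(a)}\Vert q_a)$, summing over the actions used so far. Then
\begin{equation}\label{eq:state}
c\lambda_t=\min_q\hat D_t(q),\qquad\pi_t(q)\propto\pi_0(q)e^{-t\hat D_t(q)}.
\end{equation}
In particular, $\lambda_t$ and the gaps $\Delta_{a,q}(\lambda_t)$ are uniformly bounded.

\begin{lemma}\label{lem:track}
Fix a prior and $\delta>0$. There is a random integer $T$ with an exponential tail, determined by the outcome sequences, such that the following hold whatever actions are taken.
\begin{enumerate}
\item[(a)] For $t\ge T$, $|\lambda_t-\tau(\alpha_t)|\le\delta$, and $\pi_t(q)\le\delta$ whenever $D(q;\alpha_t)>c\tau(\alpha_t)+\delta$.
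\item[(b)] For $t\ge T$, each action in $\BR(\lambda_t,\pi_t)$ lies in $B(\alpha)$ for some $\alpha$ with $\Vert\alpha-\alpha_t\Vert_\infty\le\delta$.
\item[(c)] If $q,q'\in Q$ differ only at $a$, and $R(p^\star_a\Vert q'_a)<R(p^\star_a\Vert q_a)$, then $\pi_t(q)\le\delta$ whenever $N_t(a)\ge T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The errors $|R(\hat p_{a,n}\Vert q_a)-R(p^\star_a\Vert q_a)|$ are bounded by a constant $C\ge1$. For $\epsilon\in(0,1)$, let $n_\epsilon$ be the first integer from which on they are all at most $\epsilon$. It has an exponential tail, by continuity of $R(\cdot\Vert q_a)$, Hoeffding's inequality and a union bound. For $t\ge C|A|n_\epsilon/\epsilon$ we have $|\hat D_t(q)-D(q;\alpha_t)|\le2\epsilon$ for all $q$.

Take $\epsilon$ small and $T=\lceil C|A|n_\epsilon/\epsilon\rceil+t_0$, with $t_0$ a large constant. Then \eqref{eq:state} gives (a). It also gives (c), because for $N_t(a)\ge T$ the ratio $\pi_t(q)/\pi_t(q')$ is exponentially small in $N_t(a)$.

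Part (b) follows from (a) with a smaller tolerance. Indeed, let $(\alpha^n,\lambda^n,\pi^n)$ satisfy the inequalities in (a) with tolerances tending to zero, and let $a\in\BR(\lambda^n,\pi^n)$ for all $n$. Every limit point has the form $(\alpha,\tau(\alpha),\pi)$ with $\pi\in\Delta(Q(\alpha))$, so $a\in B(\alpha)$.
\end{proof}

\begin{lemma}\label{lem:barrier}
Fix a prior, $0<\delta<x_0<1$ and a date $t_0$. Let $E$ be an event determined by the outcome sequences. Suppose that on $E$, whatever the earlier actions, $s$ is not a best reply at any $t\ge t_0$ with $|x_t-x_0|\le\delta$. Then there is a history after which, under every optimal policy, $\liminf x_t>0$ with probability at least $\Prob(E)$.

If $A=\{r,s\}$ and $\Delta_{r,q}(\tau(x_0))>0$ for all $q\in Q(x_0)$, the hypothesis holds for some $\delta$ and $t_0$ with $\Prob(E)$ arbitrarily close to one.
\end{lemma}

\begin{proof}
Begin with $t_1\ge\max\{t_0,1/\delta\}$ uses of a risky action. Later steps of $x_t$ are smaller than $\delta$, so on $E$ it never falls below $x_0-\delta$. Some realization of the first $t_1$ outcomes gives $E$ conditional probability at least $\Prob(E)$. For the last claim, $B=\{r\}$ near $x_0$, so we can take $E=\{T\le t_0\}$ with $T$ from Lemma \ref{lem:track}(b).
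\end{proof}

\begin{lemma}\label{lem:prior}
Suppose $q^*\in Q$ satisfies $R(p^\star_a\Vert q^*_a)<R(p^\star_a\Vert q_a)$ whenever $q\in Q$ and $q_a\ne q^*_a$. Let $\epsilon_0:=(1-\pi_0(q^*))/\pi_0(q^*)$. There is an almost surely finite $Z$, depending on the outcome sequences but not on the prior, such that $1-\pi_t(q^*)\le\epsilon_0Z$ for all $t$. If $A=\{r,s\}$ and all models share $q_s$, the bound can be taken to be $\epsilon_0Ze^{-\gamma N_t(r)}$ for some constant $\gamma>0$.
\end{lemma}

\begin{proof}
By the strong law, for small $\gamma>0$ the sequence $e^{\gamma n}\prod_{i\le n}q_a(y^a_i)/q^*_a(y^a_i)$ is almost surely bounded whenever $q_a\ne q^*_a$. Multiply these bounds over actions and apply Bayes rule.
\end{proof}

\subsection{Proof of Theorem \ref{thm:two}}

\paragraph{Step 1: Part (i).}
Suppose $x>0$ and $r\notin B(x)$. By Lemma \ref{lem:track}(b), there is $\delta\in(0,x)$ such that at late dates only $s$ is played when $|x_t-x|\le\delta$. If $x_t$ visits this interval at a late date, it then falls below $x-\delta$ and never again exceeds $x-\delta/2$. So $x$ is not a limit point. Symmetrically, $x<1$ is not a limit point if $s\notin B(x)$. Every limit point is therefore a generalized equilibrium, and hence an equilibrium.

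The stated inequality says that $r\notin B(x)$ for all $x>0$, which excludes equilibria with $x>0$. If it fails, take the largest $x$ with $r\in B(x)$. Either $x=1$, or $s\in B(x)$ because the graph of $B$ is closed. In both cases $x>0$ is an equilibrium.

\paragraph{Step 2: Part (ii).}
By compactness, the following holds for all small $\delta$: if $q\in Q^\circ$, $D(q;x)\le c\tau(x)+\delta$ and $|\lambda-\tau(x)|\le\delta$, then $\Delta_{r,q}(\lambda)\le\Theta/2$. Take $T$ from Lemma \ref{lem:track}, and suppose $N_t(r)\ge T$. By (a) and (c), each model has either $\Delta_{r,q}(\lambda_t)\le\Theta/2$ or $\pi_t(q)\le\delta$. The gaps are bounded, so for small $\delta$ the only best reply is $s$. Thus $r$ is chosen at most $T$ times after the initial history.

\paragraph{Step 3: Part (iii).}
Let $(x,q)$ attain $\Theta>0$. If $0<x<1$, at most two of the affine functions $D(q';\cdot)$ are minimal at $x$, and by (R1) they are distinct. So $Q(x')=\{q\}$ for all nearby $x'$ on at least one side of $x$. If $x=0$, (R1) implies that the models in $Q(0)$ share $q_s$ and that $q$ alone fits $r$ best among them. So $Q(x')=\{q\}$ for small $x'>0$. In both cases Lemma \ref{lem:barrier} applies.

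If $x=1$, the models in $Q(1)$ share $q_r$ by (R1). Under perpetual play of $r$, we have $\lambda_t\to\tau(1)$ and $\pi_t\to\pi_0(\cdot\mid Q(1))$ almost surely. Choose a prior with $\pi_0(q)$ close to one. Then for large $t_1$, with probability at least $1-\varepsilon$, $r$ is the only best reply along this path at all $t\ge t_1$. Condition on a suitable realization of the first $t_1$ outcomes.

\paragraph{Step 4: Regularity is generic.}
Condition (R1) fails only on finitely many null sets of the form $\{p^\star_a\cdot\log(q_a/q'_a)=0\}$. Suppose (R1) holds and distinct models $q^1,q^2,q^3$ tie at some $x\in(0,1)$. By (R1), any two of them differ at both actions. Put $f_j=\log(q^j_s/q^1_s)$ and $g_j=\log(q^j_r/q^1_r)$. The tie implies
\[
(p^\star_s\cdot f_2)(p^\star_r\cdot g_3)=(p^\star_s\cdot f_3)(p^\star_r\cdot g_2).
\]
This polynomial equation defines a null set unless it holds identically. If it did, we would have $f_3=\theta f_2$ for some $\theta\notin\{0,1\}$. The strictly convex function $z\mapsto\sum_yq^1_s(y)e^{zf_2(y)}$ would then equal one at the three points $0,1,\theta$, which is impossible. \qed

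\subsection{Proof of Proposition \ref{prop:ties}}

Here $Q(x)=Q(1)$ for all $x>0$. If $\underline\Theta>0$, continuity and Lemma \ref{lem:barrier} give the result. Suppose $\underline\Theta<0$.

\paragraph{Step 1: A sequence of discouraging beliefs.}
For $j=1,\dots,k$, let $\xi_j=1-j/k$, and let $q^j$ minimize $\Delta_{r,q}(\tau(\xi_j))$ over $Q(1)$. By uniform continuity, we can fix $k$ and $\delta>0$ so that $s$ is the only best reply at $(\lambda,\pi)$ whenever $\pi(q^j)\ge1-\delta$ and $|\lambda-\tau(x)|\le\delta$ for some $x$ with $|x-\xi_j|\le1/k$.

The posterior depends only on the risky outcomes. Put $n_j=(k+j)n$. Let $E_n$ be the event that, for every $j$, the posterior after $n_j$ risky outcomes gives $q^j$ probability at least $1-\delta$.

\paragraph{Step 2: $E_n$ occurs infinitely often.}
For $q\in Q(1)\setminus\{q^j\}$ we have $p^\star_r\cdot\log(q^j_r/q_r)=0$, and therefore
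\[
(q^j_r-p^\star_r)\cdot\log(q^j_r/q_r)=R(q^j_r\Vert q_r)>0.
\]
Hence the set $U_j$ of zero-sum vectors $z$ with $z\cdot\log(q^j_r/q_r)>1$ for all such $q$ is nonempty and relatively open. By the central limit theorem, the vectors $n^{-1/2}n_j(\hat p_{r,n_j}-p^\star_r)$ converge jointly to a Gaussian law with full support on $k$-tuples of zero-sum vectors. With probability bounded away from zero for large $n$, each lies in its $U_j$. The log-likelihood ratio of $q^j$ against every other model in $Q(1)$ then exceeds $\sqrt n$ after $n_j$ outcomes.

The posterior probability of models outside $Q(1)$ tends to zero almost surely. So $\liminf\Prob(E_n)>0$. By the Hewitt--Savage zero--one law, $E_n$ almost surely occurs infinitely often.

\paragraph{Step 3: Conclusion.}
Suppose $r$ is used infinitely often. Take $n$ such that $E_n$ occurs and $n$ exceeds both $T$ and the length of the initial history. Let $t_j$ be the last date with $N_t(r)=n_j$. The next action is $r$, so $|x_{t_j}-\xi_j|>1/k$. Since $x_{t_1}\le1=\xi_1+1/k$, we get $x_{t_1}<\xi_1-1/k$. If $x_{t_j}<\xi_j-1/k$, then
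\[
x_{t_{j+1}}\le\frac{n_{j+1}}{n_j}x_{t_j}\le x_{t_j}+\frac1k<\xi_{j+1}+\frac1k,
\]
and so $x_{t_{j+1}}<\xi_{j+1}-1/k$. By induction $x_{t_k}<0$, a contradiction. \qed

\subsection{Proofs of Theorem \ref{thm:threshold} and Corollary \ref{cor:never}}

\paragraph{Step 1: Part (i).}
By Lemma \ref{lem:safe}(iii), $\Delta_{a,q^*}<0$ on $I_a$ for each risky $a$. Independence gives $\tau(\alpha)=\sum_a\alpha(a)\lambda_a$, so $z_t:=\tau(\alpha_t)$ satisfies
\[
z_{t+1}-z_t=\frac{\lambda_{a_{t+1}}-z_t}{t+1}.
\]
If $a$ is used infinitely often, the posterior probability that $q_a=q^*_a$ tends to one, by Lemma \ref{lem:track}(c). Also $\lambda_t-z_t\to0$. Hence there is $\kappa>0$ such that, at all late dates, a risky arm $a$ is used only if $z_t$ is at distance more than $\kappa$ from $I_a$.

Every $I_a$ contains $\lambda_s$. So if $z_t>\lambda_s+\kappa$ at a late date, the next action $a$, safe or risky, has $\lambda_a<z_t-\kappa$. The symmetric statement holds if $z_t<\lambda_s-\kappa$. The steps tend to zero and the harmonic series diverges, so $z_t$ enters $[\lambda_s-\kappa,\lambda_s+\kappa]$. There only $s$ is used, and $z_t$ never leaves.

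\paragraph{Step 2: Part (ii) and the corollary.}
With one risky arm, $Q(x)=\{q^*\}$ for $x>0$. Under the hypothesis of (ii) or of the corollary, the gap is positive somewhere on $I_r$, by Lemma \ref{lem:safe}(i) or the definition of $v_0$. By continuity it is positive at $\tau(x_0)$ for some $x_0\in(0,1)$, and Lemma \ref{lem:barrier} applies.

Suppose instead that $\lambda_s\le\lambda_a$ for all $a$. Then $\Delta_{a,q^*}(\lambda_s)>0$ for some $a$. By Lemma \ref{lem:prior}, with probability tending to one as $\epsilon_0\to0$, the posterior always stays so close to $q^*$ that $a$ beats $s$ for all $\lambda$ near $\lambda_s$. On that event $s$ almost surely is not used forever, since this would give $\lambda_t\to\lambda_s$.

\paragraph{Step 3: An inequality at the threshold.}
In (iii), $\bar\mu\lambda_s^2<1$, $\Delta_{r,q^*}(\lambda_s)=0$, and $W_{r,q^*}(\lambda_s,\cdot)$ is not constant. The derivative \eqref{eq:deriv} is therefore strictly negative at $\lambda_s$. By Lemma \ref{lem:safe}(i) and (ii), the gap is negative on $(\lambda_s,\lambda_r]$, and it is at least a positive multiple of $\lambda_s-\lambda$ on $[0,\lambda_s]$. By Theorem \ref{thm:two}(i), all equilibria are safe and $x_t\to0$.

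Start from the empty history. Let $k_n$ be the number of risky actions before the $(n+1)$st safe action, and put
\[
S_n:=n\big[c\lambda_s-R(\hat p_{s,n}\Vert q_s)\big],\qquad S_0:=0,\qquad\bar S_n:=\max_{j\le n}S_j .
\]
At date $t=n+k_n$ the safe action is a best reply. So $\Delta_{r,q^*}(\lambda_t)$ is at most a constant times $1-\pi_t(q^*)$, and Lemma \ref{lem:prior} gives $\lambda_s-\lambda_t\le C\epsilon_0Ze^{-\gamma k_n}$. By \eqref{eq:state}, $ct\lambda_t\le nR(\hat p_{s,n}\Vert q_s)+Ck_n$. Combining the two,
\begin{equation}\label{eq:crit}
S_n\le C_1\big[k_n+\epsilon_0Z(n+k_n)e^{-\gamma k_n}\big],
\end{equation}
where $C_1$ does not depend on the prior.

\paragraph{Step 4: Switching never ends.}
We have
\[
S_n=\sum_{i\le n}\Big[c\lambda_s-\log\frac{p^\star_s(y^s_i)}{q_s(y^s_i)}\Big]-nR(\hat p_{s,n}\Vert p^\star_s).
\]
The last term is $O(\log\log n)$ by the law of the iterated logarithm. The sum is a centered random walk with bounded steps. The steps are nondegenerate because $p^\star_s$ has full support and is not uniform. The first strict ascending ladder epoch of such a walk has tail $O(n^{-1/2})$ \citep[Chapters XII.7 and XVIII.5]{feller71}, and hence a finite moment of order $1/3$. By the Marcinkiewicz--Zygmund strong law the $j$th ladder epoch is $o(j^3)$, while the $j$th ladder height grows linearly. So almost surely $\bar S_n\ge n^{1/3}$ for large $n$, and
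\[
Z':=\sup_{n\ge0}(n+1)\exp\{-\gamma(\bar S_n/C_1-1)/2\}\in[1,\infty).
\]

On the event $\{\epsilon_0ZZ'\le1\}$, we claim that $\bar S_n\le C_1(2k_n+1)$ for all $n$. This is clear for $n=0$. If it holds for $n$, then $k_{n+1}\ge k_n\ge(\bar S_n/C_1-1)/2$. Thus $\epsilon_0Z(n+1)e^{-\gamma k_{n+1}}\le1$, and \eqref{eq:crit} gives the claim for $n+1$. It follows that $k_n\to\infty$ on this event, whose probability tends to one as $\epsilon_0\to0$. \qed

\subsection{Proof of Theorem \ref{thm:many}}

By \eqref{eq:minform}, $\Delta_{a,q}(\lambda)\to\min_yu(a,y)-\bar u<0$ as $\lambda\to\infty$. Together with Lemma \ref{lem:safe}, this gives the last sentence of the theorem.

\paragraph{Step 1: Single crossing.}
Let $\Theta_\ell<0$, and choose $\ell'\in(0,\ell)$ so that all gaps are negative on $[\ell',\infty)$. We claim that
\begin{equation}\label{eq:cross}
s\in\BR(\lambda,\pi)\ \text{ and }\ \lambda'>\min\{\lambda,\ell'\}\quad\Longrightarrow\quad\BR(\lambda',\pi)=\{s\}.
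\end{equation}
Only the case $\lambda<\lambda'<\ell'$ needs proof. For risky $a$, the function $f=\sum_q\pi(q)\Delta_{a,q}$ is nonincreasing on $[0,\ell]$ and analytic on $(0,\ell)$, with $f(\lambda)\le0$. If $f(\lambda')=0$, then $f$ vanishes on $[\lambda,\lambda']$ and hence on $(0,\ell)$. This contradicts $f(\ell')<0$.

\paragraph{Step 2: Part (i).}
Let $\gamma=c(\ell-\ell')/2$. Call a date $t$ after the initial history \emph{good} if $a_{t+1}=s$, $n:=N_t(s)\ge1$, and $\hat p_{s,n}\ge e^{-\gamma}p^\star_s$ coordinatewise. Suppose $s$ is used for $k$ periods after a good date. The posterior does not change. The maximized likelihood of the safe outcomes is at least their likelihood under $\hat p_{s,n}$, so
\[
c(t+k)\lambda_{t+k}-ct\lambda_t\ge\sum_{i=1}^k\Big[\log\frac{p^\star_s(y^s_{n+i})}{q_s(y^s_{n+i})}-\gamma\Big].
\]
Given $h_t$, the summands are i.i.d.\ with mean $c\ell-\gamma>c\ell'$. With a probability $p_0>0$ that does not depend on $h_t$, the sum exceeds $kc\ell'$ for every $k\ge1$. Then $\lambda_{t+k}>\min\{\lambda_t,\ell'\}$, and by \eqref{eq:cross} and induction $s$ is used forever.

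Let $E$ be the event that $s$ is eventually always used. We have shown that $\Prob(E\mid h_t)\ge p_0$ at every good date. If $s$ is used infinitely often, there are almost surely infinitely many good dates. By L\'evy's zero--one law, $E$ then occurs.

\paragraph{Step 3: Part (ii).}
Choose $a$, $q^*$ and $\lambda'>\ell$ with $\Delta_{a,q^*}(\lambda')>0$. Choose $\Lambda>\lambda'$ at which all gaps are negative. For small $c$ there is a DGP with $R(p^\star_s\Vert q_s)=c\ell$ and $R(p^\star_b\Vert q^*_b)=c\Lambda$ for all risky $b$. As $c\to0$ it converges to $q^*$, so for small $c$ the hypothesis of Lemma \ref{lem:prior} holds. Then $\tau(\alpha_t)=\ell+(\Lambda-\ell)x_t$.

By Lemma \ref{lem:track}(a), at late dates only $s$ is used when $x_t$ is near one. So $\limsup x_t<1$ almost surely. Now let $x_0=(\lambda'-\ell)/(\Lambda-\ell)$. For small $\delta$, the event $\{\epsilon_0Z\le\delta,\ T\le t_0\}$ satisfies the hypothesis of Lemma \ref{lem:barrier}. It has positive probability for small $\epsilon_0$ and large $t_0$. \qed

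\subsection{Proof of Theorem \ref{thm:plane}(i)}

The two equilibrium notions agree when $d=1$, so it suffices to treat generalized equilibria with $d\le2$.

\paragraph{Step 1: Reduction to the plane.}
If $|A|\le3$, let $\Phi:\Delta(A)\to\R^2$ be an affine injection. Otherwise write $Q=\{q,q'\}$, with $q\in Q(\delta_s)$ and possibly $q'=q$, and let $\Phi(\alpha)=(D(q;\alpha),D(q';\alpha))$. In both cases $B(\alpha)$ depends only on $z=\Phi(\alpha)$. We write it as $B(z)$; it has a closed graph on the compact convex set $P:=\Phi(\Delta(A))$. Put $e_a=\Phi(\delta_a)$ and $z_t=\Phi(\alpha_t)$, so that
\[
z_{t+1}-z_t=\frac{e_{a_{t+1}}-z_t}{t+1}.
\]

There is a ray from $e_s$ such that $B=\{s\}$ at all its points in $P$. In the first case, take a ray that meets $P$ only at $e_s$. In the second, take $e_s+\R_+(0,1)$: along it the concern is $\lambda_s$ and the best-fitting models lie in $Q(\delta_s)$. Let $\rho(z)$ be the distance from $z$ to the ray, a convex function. Choose $\kappa>0$ so that $B(z)=\{s\}$ whenever $z\in P$ and $\rho(z)\le4\kappa$. Put $K:=\{z\in P:\rho(z)\ge\kappa\}$. If $K$ is empty, Lemma \ref{lem:track}(b) finishes the proof, so assume it is not.

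\paragraph{Step 2: A vector field.}
For $z\in K$, we have $z\notin\operatorname{co}\{e_a:a\in B(z)\}$, since otherwise the weights would form a generalized equilibrium other than $\delta_s$. By separation, some vector $f$ has $f\cdot(e_a-z)\ge4$ for all $a\in B(z)$. The same $f$ works near $z$ with $3$ in place of $4$. A partition of unity gives a continuous, nowhere vanishing $F:K\to\R^2$ with $F(z)\cdot(e_a-z)\ge3$ for all $a\in B(z)$. By uniform continuity, there is $\epsilon\in(0,\kappa)$ such that
\begin{equation}\label{eq:field}
F(z')\cdot(e_a-z'')\ge2\quad\text{if }z,z'\in K,\ a\in B(z),\ |z'-z|\le3\epsilon,\ |z''-z|\le\epsilon .
\end{equation}

\paragraph{Step 3: No closed polygon follows the field.}
Call a directed segment in $K$ \emph{positive} if its direction has positive inner product with $F$ at each of its points. We claim that no closed polygonal path consists of positive segments.

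Suppose one does. Subdivide it at its vertices and crossing points. Overlapping positive segments have the same direction, so we obtain a finite directed plane graph in which every vertex has an outgoing edge and no edge occurs in both directions. It contains a directed simple polygon $\Gamma$.

The region enclosed by $\Gamma$ lies in $P$, by convexity. It avoids $\{\rho<\kappa\}$, because that set is connected, unbounded and disjoint from $\Gamma$. So the region lies in $K$, and the winding number of $F$ along $\Gamma$ is zero. On the other hand, the angle from $F$ to the direction of travel stays in $(-\pi/2,\pi/2)$ along $\Gamma$. This remains true while the direction turns through the exterior angle at a vertex. The winding number therefore equals the sum of the exterior angles divided by $2\pi$, which is $\pm1$. This proves the claim.

\paragraph{Step 4: The sample path.}
Let $\omega=\epsilon/(2\operatorname{diam}P)$. By Lemma \ref{lem:track}(b), there is $T\ge1/\omega$, later than the initial history and with an exponential tail, such that for $t\ge T$ we have $a_{t+1}\in B(\tilde z_t)$ for some $\tilde z_t\in P$ within $\epsilon$ of $z_t$. If $\rho(z_t)\le3\kappa$ at such a date, then $a_{t+1}=s$, and $\rho(z_{t+1})\le3\kappa$ by convexity. So $s$ is used forever.

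Suppose that $\rho(z_t)>3\kappa$ for $T\le t\le T'$. Take a maximal sequence $T=t_0<\dots<t_n\le T'$ with
\[
\omega\le\sum_{t=t_k}^{t_{k+1}-1}\frac1{t+1}\le2\omega,
\]
and let $w_k=z_{t_k}$. During block $k$ the path stays within $\epsilon$ of $w_k$. Summing \eqref{eq:field} over the block with weights $1/(t+1)$ gives
\[
F(z')\cdot(w_{k+1}-w_k)\ge2\omega\qquad\text{for all }z'\in P\text{ with }|z'-w_k|\le\epsilon .
\]
In particular, the segment from $w_k$ to $w_{k+1}$ is positive.

Let $\theta=\min\{\epsilon,\omega/\max_K|F|\}$. If $|w_j-w_k|\le\theta$ for some $j>k$, the same inequality gives $F\cdot(w_{k+1}-w_j)\ge\omega$ along the segment from $w_j$ to $w_{k+1}$. Then $j>k+1$, and $w_{k+1},\dots,w_j,w_{k+1}$ is a closed path of positive segments, contrary to Step 3. So the points $w_k$ are $\theta$-separated in $P$, and $n$ is bounded by a deterministic constant. Since $\log\frac{T'+1}{T+1}\le2\omega(n+1)$, we get $T'\le CT$ for a constant $C$. The last risky action thus occurs by date $CT+1$. \qed

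\subsection{Proof of Theorem \ref{thm:plane}(ii)}

\paragraph{Step 1: Common ingredients.}
Let $Y=\{g,g',b\}$, $c=(\log3)/12$ and $\bar u=0$. We use three distributions $\nu_1,\nu_2,\nu_{32}$ with $\nu_k(g)=e^{-ck}$. The distribution $\nu_{32}$ divides its remaining mass equally. The other two are determined, for a large integer $m$, by
\[
\nu_2(g')=3\nu_1(g'),\qquad\nu_2(b)=3^{-m}\nu_1(b).
\]
As $m\to\infty$, $\nu_1(g')\to(1-e^{-2c})/3\in(0,1-e^{-c})$. So every probability other than $\nu_2(b)$ has a positive limit, and $L:=-\frac1{10}\log\nu_2(b)\to\infty$.

Each risky arm $r_j$ pays $GL$ at $g$ and $g'$, and $-L$ at $b$, where $G>0$ is a constant. In both examples $q^i_{r_j}$ is one of the three distributions, and it is $\nu_2$ exactly when $i=j$. By \eqref{eq:minform}, as $m\to\infty$,
\begin{equation}\label{eq:limit}
\frac1L\sum_q\pi(q)\Delta_{r_j,q}(\lambda)\longrightarrow\pi(q^j)\min\Big\{1+G,\frac{10}\lambda\Big\}-1,
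\end{equation}
uniformly in $\pi$, $\bar\mu\ge0$ and $\lambda\ge1/2$. At $\lambda=0$ the left side is at least $\pi(q^j)(1+G)-1-o(1)$. We fix $m$ large enough for the strict comparisons drawn from \eqref{eq:limit} below. In particular, $s$ is the only best reply whenever $\lambda\ge11$.

Let $p^0$ be the DGP under which every action yields $g$. There $\lambda_s=12$ and $\tau\ge1$. So for $p^\star$ near $p^0$, the action $s$ is uniformly strict and $\tau\ge1/2$.

Let $E$ be the event that, for every $t$, at most $\delta t$ of the first $t$ outcomes differ from $g$. Suppose $p^\star_a(g)\ge1-\varepsilon\delta$ for all $a$. The indicators of these outcomes are dominated by i.i.d.\ Bernoulli variables with mean $\varepsilon\delta$, so the maximal inequality for sample means gives $\Prob(E)\ge1-\varepsilon$. Define the integers
\[
X_i(t):=-\frac1c\sum_aN_t(a)\log q^i_a(g).
\]
On $E$, the log-likelihood of $q^i$ is within $C\delta t$ of $-cX_i(t)$, where $C$ depends only on the models. The unrestricted maximum log-likelihood lies between $t[\log(1-\delta)+\delta\log(\delta/2)]$ and $0$. We fix $\delta$ so small that $4C\delta/c\le1/2$ and, on $E$,
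\begin{equation}\label{eq:close}
\big|\lambda_t-\min_iX_i(t)/t\big|\le0.1\qquad\text{for all }t\ge1.
\end{equation}

\paragraph{Step 2: Three actions and two models.}
Let $A=\{s,r_1,r_2\}$, with $q^i_{r_j}=\nu_1$ for $i\ne j$. Let $G=e^{-c/4}$, and let the prior odds be $e^{c/2}$.

Since $G<1$, \eqref{eq:limit} shows that for $\lambda\ge1/2$ the arm $r_j$ is a best reply only if $\pi(q^j)>1/2$. An equilibrium therefore uses at most one risky arm. But if $r_j$ is the only risky arm used, then for $p^\star$ near $p^0$ the other model fits strictly better than $q^j$. So $\delta_s$ is the only equilibrium.

All likelihood ratios are integer powers of $e^c$. Hence at every date some model $q^j$ has posterior odds at least $e^{c/2}>1/G$. By \eqref{eq:limit} and the bound at $\lambda=0$, $r_j$ then beats $s$ if $\lambda=0$ or $\lambda\in[1/2,5]$. While only risky arms have been used, $X_i(t)/t\in[1,2]$. By \eqref{eq:close} and induction, $s$ is never used on $E$.

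At $p^\star=p^0$, each use of the favored arm reverses the odds. The agent alternates between $r_1$ and $r_2$, and her limit frequency is not an equilibrium.

\paragraph{Step 3: Four actions and three models; equilibria.}
Let $A=\{s,r_1,r_2,r_3\}$, with indices modulo $3$. Let $G=3$, let the prior be uniform, and let
\[
q^j_{r_j}=\nu_2,\qquad q^{j+1}_{r_j}=\nu_1,\qquad q^{j+2}_{r_j}=\nu_{32}.
\]
By \eqref{eq:limit}, whatever $\bar\mu$ is, a generalized equilibrium $\alpha\ne\delta_s$ must satisfy
\begin{equation}\label{eq:nec}
\tau(\alpha)\le11,\qquad q^j\in Q(\alpha)\text{ whenever }\alpha(r_j)>0.
\end{equation}
At $p^0$,
\[
D(q^i;\alpha)/c=2+10\alpha(s)-\alpha(r_{i-1})+30\alpha(r_{i+1}).
\]
If $\alpha=\delta_s$, then $\tau(\alpha)=12$. If the risky support of $\alpha$ is $\{r_j\}$ or $\{r_j,r_{j+1}\}$, then $q^{j+1}$ fits strictly better than $q^j$. If all three arms are used, \eqref{eq:nec} requires the three models to tie, and then $\tau(\alpha)=12\alpha(s)+\frac{35}3(1-\alpha(s))>11$. So \eqref{eq:nec} has no solution at $p^0$. It is a closed condition on $(p^\star,\alpha)$, so by compactness it has no solution for $p^\star$ near $p^0$.

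\paragraph{Step 4: Four actions and three models; dynamics.}
Write $n_i=N_t(r_i)$. We prove by induction that on $E$, at every $t\ge1$, only risky arms have been used and
\begin{equation}\label{eq:inv}
n_{i+1}\ge15n_i\qquad\text{for some }i.
\end{equation}
The first action is risky by the bound at $\lambda=0$, so this holds at $t=1$. Suppose it holds at $t$ with index $i$. We have $X_j=2t-n_{j-1}+30n_{j+1}\ge t$ for all $j$, and
\[
X_{i-1}=2t-n_{i+1}+30n_i\le3t.
\]
So $\lambda_t\in[0.9,3.1]$, and $\min\{1+G,10/\lambda_t\}>3.2$. By \eqref{eq:limit}, the next action is a risky arm $r_j$ with $\pi_t(q^j)\ge e^{-c/2}\max_q\pi_t(q)$. Thus $X_j-\min_kX_k\le\frac12+2C\delta t/c$. The left side is an integer, so it is at most $4C\delta t/c\le t/2$.

If $j\ne i$, then \eqref{eq:inv} persists with the same index. If $j=i$, then
\[
31n_{i+1}-30n_i-n_{i+2}=X_i-X_{i-1}\le\tfrac12(n_i+n_{i+1}+n_{i+2}).
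\]
Hence $n_{i+2}\ge\frac{61}3(n_{i+1}-n_i)\ge15n_{i+1}$. Using $r_i$ changes neither of the counts $n_{i+1}$ and $n_{i+2}$, so \eqref{eq:inv} holds at $t+1$ with index $i+1$. Therefore $s$ is never used on $E$.

\paragraph{Step 5: Larger environments.}
Take $p^\star=p^0$. To add actions, add copies of $s$ that pay one unit less; these are never best replies. To add models, split $q^1$ and its prior mass into models that differ only in how $q_s$ divides probability $2/3$ between $g'$ and $b$. Assumption \ref{ass:safe} no longer holds, but under $p^0$ these models have the same likelihood, and $v_\lambda(s;q)/L\to0$ as before. The arguments above apply with $\pi(q^1)$ read as their total mass. \qed

\end{document}
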